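\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dual coordinates and the transportation metric]{Dual coordinates, Bochner's identity, and curvature of the transportation metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla \Phi$ be the optimal transportation of $\mu = e^{-V} dx$ onto $\nu = e^{-W} dy$. Kolesnikov proved that the Bakry--{\'E}mery tensor of $M=(\mathbb{R}^d, D^2\Phi, \mu)$ is non-negative when $V$ and $W$ are convex. We give a short proof in which the Monge--Amp{\`e}re equation is never differentiated. It applies Bochner's identity to a linear function of $x$ and a linear function of $\nabla \Phi(x)$, whose gradients have a constant scalar product. This yields the exact formula for the tensor and, for uniform $\nu$, the $CD(0,2d)$ property. We also give an elementary proof of Kolesnikov's diameter bound, which removes his assumption that $M$ is geodesically convex.
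\end{abstract}

\maketitle

\section{Introduction}

Consider probability measures $\mu = e^{-V} dx$ and $\nu = e^{-W} dy$ on open sets $X, Y \subset \mathbb{R}^d$, and a convex function $\Phi$ whose gradient pushes $\mu$ forward to $\nu$. It solves the Monge--Amp{\`e}re equation
\begin{equation}
\label{ma}
\log \det D^2 \Phi = W(\nabla \Phi) - V.
\end{equation}
An approach to this equation going back to E.~Calabi \cite{Calabi} is to regard $g = D^2 \Phi$ as a Riemannian metric. The question discussed here is why convexity of $V$ and $W$ makes the metric-measure space $M = (X,g,\mu)$ non-negatively curved.

As in \cite{Kol}, we work in the smooth setting: $V$, $W$, $\Phi$ are smooth, and $\nabla \Phi : X \to Y$ is a diffeomorphism (see \cite{CF} for the relevant regularity theory). The main cases are $X = \mathbb{R}^d$ with $Y = \mathbb{R}^d$ or $Y$ a bounded convex domain. Euclidean derivatives along a vector $e$ are denoted by $f_e$, $f_{ee}$, and Riemannian objects carry the subscript $M$. Write $\mu = e^{-P} d\mathrm{vol}_M$. The Bakry--{\'E}mery tensor and its $N$-dimensional version, $N > d$, are
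$$
\mathrm{R}_{\infty,\mu} = \mathrm{Ric} + D^2_M P, \qquad
\mathrm{R}_{N,\mu} = \mathrm{R}_{\infty,\mu} - \frac{1}{N-d} \, dP \otimes dP,
$$
and $M$ is called a $CD(K,N)$-space if $\mathrm{R}_{N,\mu} \ge K g$.

The main theorem of A.~Kolesnikov's paper \cite{Kol}, in its precise form (Theorem 1.1, Corollary 4.2 and Theorem 4.3 there), is the following.

\begin{theorem}
\label{main}
For $x \in X$, $e \in \mathbb{R}^d$ and $a = D^2 \Phi(x) e$, one has at the point $x$
\begin{equation}
\label{formula}
\mathrm{R}_{\infty,\mu}(e,e) = \frac{1}{2} V_{ee} + \frac{1}{2} W_{aa}(\nabla \Phi) + \frac{1}{4} \| D^2 \Phi_e \|^2_{HS},
\end{equation}
where $\|B\|^2_{HS} = \mathrm{Tr} \bigl[ (g^{-1} B)^2 \bigr]$ is the squared Hilbert--Schmidt norm with respect to $g$. Hence $\mathrm{R}_{\infty,\mu} \ge K g$ whenever $D^2 V + g \, D^2 W(\nabla \Phi) \, g \ge 2K g$. In particular, $\mathrm{R}_{\infty,\mu} \ge 0$ for convex $V$ and $W$.
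\end{theorem}

This theorem lies behind the concentration of the eigenvalues of $D^2 \Phi$ proved in \cite{KK}. For other uses of the space $M$ see \cite{KK2}, \cite{CK}.

Let us recall the known proofs. In \cite{Kol} one computes the Christoffel symbols, the Riemann and Ricci tensors and the Hessian of $P$, and then cancels terms by differentiating (\ref{ma}). B.~Klartag \cite{Klartag} obtained a closely related inequality by passing to a toric K{\"a}hler manifold. The shortest proof we know is due to Klartag and Kolesnikov \cite[Section 3]{KK}, who read the tensor off Bochner's identity for the function $v = \Phi_e$. Since $|\nabla_M v|_M^2 = \Phi_{ee}$, they need the weighted Laplacian of $\Phi_{ee}$. This is an expression of fourth order in $\Phi$, and they find it by differentiating (\ref{ma}) twice.

We keep their idea of testing Bochner's identity, but eliminate this computation by testing it on two different functions,
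$$
u = \langle a, x \rangle, \qquad v = \langle e, \nabla \Phi(x) \rangle.
$$
The product $\langle \nabla_M u, \nabla_M v \rangle_M$ is constant, so its weighted Laplacian is zero. At a point where the gradients of $u$ and $v$ agree, their Hessians are opposite, and (\ref{formula}) follows at once. No determinant or inverse matrix is differentiated, no fourth derivative of $\Phi$ occurs, and no formula for $P$ is needed. The only outside tool is the Bochner identity of a general weighted manifold, which is also used in \cite{Kol} and \cite{KK}.

The two lemmas on $u$ and $v$ proved below are known facts. The duality of the coordinates $x$ and $\nabla \Phi(x)$ is basic in Hessian and information geometry (\cite{Shima}, \cite{AN}), and the symmetry between source and target is already exploited in \cite{Kol}. Han and Zhu \cite[Section 1]{HZ} use this symmetry in a related way: they note that the integrated Bochner formula on $M$ is the average of the Euclidean ones for $\mu$ and $\nu$. What is new here, to our knowledge, is the use of the pair $(u,v)$ in the pointwise identity.

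When $\nu$ is uniform, $u$ is harmonic for the weighted Laplacian. This gives the second theorem of \cite{Kol}.

\begin{theorem}
\label{cd}
Let $\nu$ be the normalized Lebesgue measure on a bounded convex domain. Then $\mathrm{R}_{2d,\mu} \ge \frac{1}{2} D^2 V$. Thus $M$ is a $CD(0,2d)$-space if $V$ is convex, and a $CD\bigl(\frac{C}{2m},2d\bigr)$-space if $D^2 V \ge C \cdot \mathrm{Id}$ with $C>0$, where $m = \sup_X \|D^2 \Phi\|$ (operator norm).
\end{theorem}

The constant is printed as $C/m$ in the statement of \cite[Theorem 1.2]{Kol}, while the proof given there yields $C/(2m)$. Example \ref{cube} shows that $C/(2m)$ cannot be improved.

The third theorem of \cite{Kol} bounds the diameter of $M$. It is deduced there from the $CD(0,2d)$ property, the Bishop--Gromov theorem and concentration of measure, under the additional hypothesis that $M$ is geodesically convex. Kolesnikov suggested that this hypothesis is superfluous \cite[Remark 9.6]{Kol}. We confirm this by an argument that does not involve curvature.

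\begin{theorem}
\label{diam}
Let $\mu = \gamma$ be the standard Gaussian measure on $\mathbb{R}^d$, and let $\nu$ be uniform on a convex domain $\Omega$ of diameter $D$. Then
$$
\mathrm{diam}(M) \le 20 \sqrt[4]{d} \, \sqrt{D}.
$$
\end{theorem}

For the cube this is sharp up to the numerical factor. We do not revisit the application of Theorem \ref{main} made in \cite{Kol} to the variance of $\|D^2 \Phi\|^{1/2}$. For a Gaussian source and a log-concave target with support of diameter $D$, that estimate is now superseded by the pointwise bound $\|D^2 \Phi\| \le D/\sqrt{2\pi}$ of M.~Gw{\'o}{\'z}d{\'z} \cite{Gw}.

\section{Dual coordinates viewpoint}

The weighted Laplacian $L = \Delta_M - \langle \nabla_M P, \nabla_M \, \cdot \, \rangle_M$ is characterized by
\begin{equation}
\label{parts}
\int \Gamma(f,h) \, d\mu = - \int h \, Lf \, d\mu, \qquad \Gamma(f,h) = \langle \nabla_M f, \nabla_M h \rangle_M,
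\end{equation}
for smooth $f$ and smooth compactly supported $h$.

The manifold $M$ has two global charts, $x$ and $y = \nabla \Phi(x)$. The measure $\mu$ has density $e^{-V}$ in the first chart and $e^{-W}$ in the second. This is the only way in which we use that $\nabla \Phi$ transports $\mu$ to $\nu$. We identify a vector $e \in \mathbb{R}^d$ with the constant field $\sum_i e_i \, \partial/\partial x_i$. For fixed $a, e \in \mathbb{R}^d$ set
$$
u = \langle a, x \rangle, \qquad v = \langle e, y \rangle.
$$

\begin{lemma}
\label{gradients}
One has
\begin{equation}
\label{grad}
\nabla_M v = \sum_i e_i \frac{\partial}{\partial x_i}, \qquad \nabla_M u = \sum_i a_i \frac{\partial}{\partial y_i}.
\end{equation}
Consequently,
\begin{equation}
\label{three}
\Gamma(u,v) = \langle a, e \rangle, \qquad Lv = - V_e(x), \qquad Lu = - W_a(y).
\end{equation}
\end{lemma}

\begin{proof}
The Jacobi matrix $\partial y/\partial x$ is $g$. Hence in the $x$-chart $\nabla_M v = g^{-1} g e = e$ and $\nabla_M u = g^{-1} a$, and the latter vector has components $a$ in the $y$-chart. This is (\ref{grad}), and $\Gamma(u,v) = u_e = \langle a,e \rangle$. Integration by parts in the $x$-chart gives
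$$
\int \Gamma(v,h) \, d\mu = \int h_e \, e^{-V} dx = \int h \, V_e \, e^{-V} dx,
$$
so $Lv = -V_e(x)$ by (\ref{parts}). The same line in the $y$-chart gives $Lu = -W_a(y)$.
\end{proof}

The next lemma expresses the familiar fact that the Levi-Civita connection $\nabla$ of $g$ lies halfway between the flat connections of the two charts.

\begin{lemma}
\label{hessians}
Let $a = D^2 \Phi(x_0) e$. Then at the point $x_0$
$$
\nabla_M u = \nabla_M v = e, \qquad - D^2_M u = D^2_M v = \frac{1}{2} D^2 \Phi_e.
$$
\end{lemma}

\begin{proof}
The first claim holds because $\nabla_M u = g^{-1} a$. For any constant field $c$ we have at $x_0$
$$
- D^2_M u(c,c) = \langle \nabla_c c, e \rangle_M = \langle \nabla_e c, c \rangle_M = \langle \nabla_c e, c \rangle_M = D^2_M v(c,c).
$$
The first equality is the definition $D^2_M u(c,c) = u_{cc} - \langle \nabla_c c, \nabla_M u \rangle_M$ with $u_{cc} = 0$. The second is the symmetry of a Hessian, since $c$ is a gradient field by (\ref{grad}). The third holds because constant fields commute, and the fourth because $\nabla_M v = e$ everywhere. Finally, the middle term equals $\frac{1}{2} \partial_e \langle c,c \rangle_M = \frac{1}{2} \Phi_{ecc}$.
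\end{proof}

\section{Mixed $\Gamma_2$-operator and the Bakry--{\'E}mery tensor}

On any Riemannian manifold with a measure $\mu = e^{-P} d\mathrm{vol}_M$, Bochner's identity states that for smooth $f$ and $h$
\begin{equation}
\label{bochner}
\begin{split}
\Gamma_2(f,h) &:= \frac{1}{2} \Bigl( L \Gamma(f,h) - \Gamma(Lf,h) - \Gamma(f,Lh) \Bigr) \\
&\phantom{:}= \langle D^2_M f, D^2_M h \rangle_{HS} + \mathrm{R}_{\infty,\mu}(\nabla_M f, \nabla_M h)
\end{split}
\end{equation}
(see \cite{BE}, \cite[Chapter 14]{Villani}). It is usually written for $f=h$, which is equivalent because both sides are symmetric and bilinear. The identity is pointwise and requires no completeness.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0$ and $e$, and take $u$, $v$ with the constant vector $a = D^2 \Phi(x_0) e$. The function $\Gamma(u,v)$ is constant, so $L \Gamma(u,v) = 0$. At $x_0$ the gradients of $u$ and $v$ coincide, and therefore (\ref{grad}) and (\ref{three}) give
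$$
\Gamma(Lu,v) = \Gamma(Lu,u) = - W_{aa}(y), \qquad \Gamma(u,Lv) = \Gamma(v,Lv) = - V_{ee}(x).
$$
By Lemma \ref{hessians}, identity (\ref{bochner}) for the pair $(u,v)$ at $x_0$ reads
\begin{equation}
\label{key}
\frac{1}{2} \bigl( V_{ee}(x) + W_{aa}(y) \bigr) = - \| D^2_M u \|^2_{HS} + \mathrm{R}_{\infty,\mu}(e,e).
\end{equation}
Since $D^2_M u = -\frac{1}{2} D^2 \Phi_e$ at $x_0$, this is (\ref{formula}). The other assertions follow by dropping the square.
\end{proof}

\begin{remark}
The fourth-order identity that is the input in \cite{KK} now becomes a consequence. Inserting (\ref{formula}) into (\ref{bochner}) with $f=h=v$ gives
$$
L \Phi_{ee} = - V_{ee} + W_{aa}(\nabla \Phi) + \| D^2 \Phi_e \|^2_{HS}, \qquad a = D^2 \Phi \, e.
$$
\end{remark}

\section{Uniform targets: the $CD(K,N)$ property and the diameter of $M$}

\begin{proof}[Proof of Theorem \ref{cd}]
Take $x_0$, $e$, $u$ as in the preceding proof. Since $W$ is constant, $Lu = 0$ by (\ref{three}). Thus $\Delta_M u = \langle \nabla_M P, \nabla_M u \rangle_M = P_e$ at $x_0$. By (\ref{key}) and the Cauchy inequality,
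$$
\mathrm{R}_{\infty,\mu}(e,e) - \frac{1}{2} V_{ee} = \| D^2_M u \|^2_{HS} \ge \frac{(\Delta_M u)^2}{d} = \frac{P_e^2}{d}.
$$
This says that $\mathrm{R}_{2d,\mu} \ge \frac{1}{2} D^2 V$. For the last assertion use $g \le m \cdot \mathrm{Id}$.
\end{proof}

For the diameter we need the following estimate of the Riemannian distance $d_M$. It comes from \cite[Lemma 5.1]{Kol} (see also \cite{EK}), and we include its proof.

\begin{lemma}
\label{segment}
If $X$ is convex, then for all $x, x' \in X$
$$
d^2_M(x,x') \le |x' - x| \cdot |\nabla \Phi(x') - \nabla \Phi(x)|.
$$
\end{lemma}

\begin{proof}
Put $e = x' - x$. By the Cauchy inequality, the squared $g$-length of the segment $[x,x']$ is at most
$\int_0^1 \Phi_{ee}(x+te) \, dt = \langle \nabla \Phi(x') - \nabla \Phi(x), e \rangle$.
\end{proof}

We reach an arbitrary point of $M$ along a polygonal line whose steps decrease geometrically in the $y$-chart and grow at most like $\sqrt{k}$ in the $x$-chart. Summation over dyadic scales is a standard device. For diameter bounds in a similar spirit in K{\"a}hler geometry, based on the modulus of continuity of the potential, see \cite{GPTW}, \cite{GGZ}.

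\begin{proof}[Proof of Theorem \ref{diam}]
Fix $z \in \mathbb{R}^d$, put $w = \nabla \Phi(z) \in \Omega$, and let
$$
\Omega_k = w + 2^{-k} (\Omega - w), \qquad k = 0,1,2,\ldots
$$
By convexity these sets form a decreasing sequence. Each $\Omega_k$ contains $w$, has diameter $2^{-k} D$, and its preimage under $\nabla \Phi$ has Gaussian measure $\nu(\Omega_k) = 2^{-kd}$. Since $\int e^{|x|^2/4} d\gamma = 2^{d/2}$, this preimage contains a point $z_k$ with $e^{|z_k|^2/4} \le 2^{kd + d/2}$. Thus
$$
\nabla \Phi(z_k) \in \Omega_k, \qquad |z_k| \le 2 \sqrt{(k+1) d},
$$
and we may take $z_0 = 0$. Lemma \ref{segment} gives
$$
d^2_M(z_k, z_{k+1}) \le 4 \sqrt{(k+2) d} \cdot 2^{-k} D, \qquad
d^2_M(z_k, z) \le \bigl( |z_k| + |z| \bigr) \, 2^{-k} D \to 0.
$$
By the triangle inequality,
$$
d_M(0,z) \le 2 \sqrt[4]{d} \, \sqrt{D} \, \sum_{k=0}^{\infty} 2^{-k/2} (k+2)^{1/4}.
$$
By Jensen's inequality the series is at most $(2+\sqrt{2}) (3+\sqrt{2})^{1/4} < 5$. So every point of $M$ lies within distance $10 \sqrt[4]{d} \, \sqrt{D}$ of the origin.
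\end{proof}

\begin{example}
\label{cube}
Let $\mu = \gamma$ and let $\nu$ be uniform on $(0,\ell)^d$, so that $D = \ell \sqrt{d}$. The optimal mapping acts coordinatewise, and
$$
g = m \sum_{i=1}^d e^{-x_i^2/2} \, dx_i^2, \qquad m = \sup_{\mathbb{R}^d} \|D^2 \Phi\| = \frac{\ell}{\sqrt{2\pi}}.
$$
At the origin $g = m \cdot \mathrm{Id}$ and the third derivatives of $\Phi$ vanish. By (\ref{formula}), at this point $\mathrm{R}_{2d,\mu} \le \mathrm{R}_{\infty,\mu} = \frac{1}{2m} g$. Since $D^2 V = \mathrm{Id}$, the constant $C/(2m)$ in Theorem \ref{cd} is optimal in every dimension.

Further, $M$ is isometric to an open Euclidean cube with side $\sqrt{m} \int_{\mathbb{R}} e^{-t^2/4} dt = 2\sqrt{\pi m}$. Hence
$$
\mathrm{diam}(M) = 2 \sqrt{\pi m d} = \sqrt[4]{8\pi} \, \sqrt[4]{d} \, \sqrt{D},
$$
and the dependence on $d$ and $D$ in Theorem \ref{diam} is optimal as well.
\end{example}

\begin{thebibliography}{99}

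\bibitem{AN} S.~Amari, H.~Nagaoka, \emph{Methods of information geometry}, Amer. Math. Soc. and Oxford Univ. Press, 2000.

\bibitem{BE} D.~Bakry, M.~{\'E}mery, \emph{Diffusions hypercontractives}, S{\'e}minaire de probabilit{\'e}s XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Calabi} E.~Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K.~J{\"o}rgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{CK} Y.~Chen, B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{CF} D.~Cordero-Erausquin, A.~Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. 39 (2019), 7101--7112.

\bibitem{EK} R.~Eldan, B.~Klartag, \emph{Approximately Gaussian marginals and the hyperplane conjecture}, Contemp. Math. 545 (2011), 55--68.

\bibitem{GGZ} V.~Guedj, H.~Guenancia, A.~Zeriahi, \emph{Diameter of K{\"a}hler currents}, arXiv:2310.20482.

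\bibitem{GPTW} B.~Guo, D.~H.~Phong, F.~Tong, C.~Wang, \emph{On the modulus of continuity of solutions to complex Monge--Amp{\`e}re equations}, arXiv:2112.02354.

\bibitem{Gw} M.~Gw{\'o}{\'z}d{\'z}, \emph{Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets}, arXiv:2608.15906.

\bibitem{HZ} B.-X.~Han, Z.-N.~Zhu, \emph{Transport stability and Wasserstein proximal maps: a coupled Bochner approach}, arXiv:2611.40681.

\bibitem{Klartag} B.~Klartag, \emph{Poincar{\'e} inequalities and moment maps}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 1--41.

\bibitem{KK} B.~Klartag, A.~V.~Kolesnikov, \emph{Eigenvalue distribution of optimal transportation}, Anal. PDE 8 (2015), 33--55; arXiv:1402.2636.

\bibitem{KK2} B.~Klartag, A.~V.~Kolesnikov, \emph{Remarks on curvature in the transportation metric}, Anal. Math. 43 (2017), 67--88; arXiv:1604.04165.

\bibitem{Kol} A.~V.~Kolesnikov, \emph{Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures}, Discrete Contin. Dyn. Syst. 34 (2014), 1511--1532. Statements and numbering are quoted from arXiv:1201.2342.

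\bibitem{Shima} H.~Shima, \emph{The geometry of Hessian structures}, World Scientific, 2007.

\bibitem{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
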